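\documentclass[aps,pre,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{High-dimensional spheres with insertion and deletion:\\
dynamical arrest and the fate of local defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a replica theory with dissociating molecules, Ikeda and Zamponi conjectured that the insertion--deletion dynamics of hard spheres in high dimension $d$ arrests at packing fraction $d\log d/2^{d+1}$. We derive this arrest from the dynamics and obtain two further orders, $2^d\varphi_d=\frac d2\log d+d\log\log d+c_*d+o(d)$, with an explicit constant $c_*\simeq-0.295$. The equilibrium overlap tends to $e^{-t}$ below this density and to one above it. The result is a theorem in the planted ensemble of a mean-field model for which the replicated second-virial theory is exact. For Euclidean spheres it follows from the usual second-virial statics of the liquid, with no dynamical approximation. In the mean-field model we also solve harmonic spheres at every temperature, without an ansatz. Trapping for times exponential in the particle number begins, at leading order, at half the ideal-glass density. Contrary to the prediction of the binomial ansatz, the replica mismatch vanishes as $d\to\infty$ and the ideal-glass transition is not shifted.
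\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density at which a liquid stops relaxing depends on the moves that its particles are allowed to make. Swap Monte Carlo, for example, equilibrates liquids far beyond the reach of molecular dynamics~\cite{NBC}. The limit of high dimension $d$ makes this dependence a sharp question, because the statics of the liquid reduces to its second virial term~\cite{PZ,PUZ}. Hard spheres with Langevin dynamics arrest there at packing fraction $4.8067\,d\,2^{-d}$~\cite{MKZ}, whereas the ideal glass appears only at $d\log d\,2^{-d}$.

Ikeda and Zamponi (IZ) recently extended the replica liquid theory to molecules from which some replicas are missing~\cite{IZ}. With a binomial ansatz for the molecular sizes, they found that the hard-sphere glass becomes locally stable at $d\log d/2^{d+1}$. This is also the density of the random packings constructed by Campos {\it et al.}~\cite{CJMS}.

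Their work leaves two questions. The first is whether a reversible insertion--deletion process arrests at this density. IZ conjectured that it does, and supported the conjecture by a heuristic comparison of two rates at exponential order $d\log d$. The best rigorous result for this process in $\mathbb R^d$ is a spectral gap for activities up to $(e/2+o(1))^{d/2}$ per excluded volume~\cite{KKO,GJMPPS}, which corresponds to liquid densities of order $d\,2^{-d}$. The second question is whether the binomial ansatz is correct. For harmonic spheres it predicts a finite fraction of mismatched particles in the glass, and a shift of the ideal-glass transition.

We address both questions. For hard spheres, we find that the equilibrium dynamics arrests at
\begin{align}
2^d\varphi_d=\frac d2\log d+d\log\log d+c_*d+o(d),
\qquad
c_*=\frac12+\log\frac I2\simeq-0.295,
\label{eq:main}
\end{align}
where $I=-\int_{-\infty}^\infty\Phi\log\Phi\simeq0.9032$ and $\Phi$ is the standard normal distribution function. The first term is the conjectured one. For harmonic spheres, we obtain both transition lines in closed form, and both differ from the binomial prediction.

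These statements are proved for a mean-field model, in the ensemble that the replica method describes at $m\to1$. The proof of Eq.~\eqref{eq:main} uses only three static properties of the liquid, and it applies to Euclidean spheres once these are granted. They follow from the virial truncation on which Refs.~\cite{PZ,PUZ,IZ} rest. We do not prove that truncation in $\mathbb R^d$.

Several ingredients come from earlier work. The idea of comparing the refilling of a cage with insertions elsewhere is due to IZ. Our model is a variant of the random-shift and random-graph sphere models of Refs.~\cite{MK,MKK,MPTZ}, and its ensemble is the planted one~\cite{KZ,CJPZ}. Cages among Poisson obstacles have been studied with replicas in Refs.~\cite{RLG,BCF}; we obtain the volume that we need from a theorem on the perceptron~\cite{BKMMZ}. Our trapping argument adapts methods used for independent sets~\cite{CE} and sparse inference~\cite{BWZ}, where the all-or-nothing behavior that we find has a known counterpart~\cite{BMR}.

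Section~\ref{sec:theory} defines the dynamics and bounds the overlap by static averages. Section~\ref{sec:results} treats hard and harmonic spheres, and Sec.~\ref{sec:summary} discusses the results. The two longer static estimates are proved in the Appendices.

\section{Theory}
\label{sec:theory}

\subsection{Sketch of the framework}

We follow the occupation of a region $C$ that is much larger than a cage but much smaller than a sphere. When its particle is deleted, the region is refilled at a rate $\Gamma$ that depends on the surrounding particles. Those particles are themselves constantly deleted and replaced, so the problem is a many-body one. Reversibility nevertheless bounds the overlap from both sides by equilibrium averages taken just after a single deletion. The bounds become tight as $d\to\infty$, and the transition is then fixed by the typical value of $\Gamma$.

\subsection{Insertion--deletion dynamics}

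Let the spheres have unit diameter and number density $\rho$, and let $v_d$ be the volume of the unit ball. We write
\begin{align}
\nu=\rho v_d=2^d\varphi,\qquad
\hphi=\frac{\nu}{d},\qquad
\tphi=\frac{\nu}{d\log d},\qquad
\ell=\frac d2\log d ,
\end{align}
and keep $\tphi$ bounded away from zero and infinity. In the scaling of Ref.~\cite{IZ}, the Boltzmann factor of a harmonic pair is
\begin{align}
w(r)=e^{-\tb d^2(1-|r|)^2/2}\quad(|r|<1),\qquad w(r)=1\quad(|r|\geq1).
\end{align}
Hard spheres have $\tb=\infty$. Two integrals will appear:
\begin{align}
b=\int dr\,(1-w),\qquad
\kappa=\int dr\,(1-w+w\log w)=v_d[\K+o(1)].
\end{align}
Setting $|r|=1-t/d$ gives
\begin{align}
\K(\tb)=\int_0^\infty dt\,e^{-t}
\left[1-\left(1+\frac{\tb t^2}{2}\right)e^{-\tb t^2/2}\right],
\qquad \K(\infty)=1.
\label{eq:K}
\end{align}

Each particle is deleted at unit rate. A particle is inserted at $y$ with rate density $\zeta(y)=z\prod_jw(y-u_j)$, where $z$ is the activity and the obstacles $u_j$ are the positions of the other particles. We start the process in equilibrium.

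We shall use the lengths $a=(\log d)^{-1/2}$ and $r_0=(\log d)/\sqrt d$. Let $C$ be a ball of radius $a$, let $n$ be its occupation number, and let $\alpha=\ave n=\nu a^d\ll1$. The overlap is
\begin{align}
Q(t)=\frac{\ave{n(0)n(t)}}{\alpha}.
\end{align}
Denote by $\lambda(r)$ the fraction of volume shared by two unit balls at distance $r$. In Euclidean space, $Q(t)$ is the usual overlap of two density profiles, with kernel $\lambda(r/a)$. The shared lens fits in a ball of radius $\sqrt{1-r^2/4}$, and $1-\lambda(r)$ is the fraction of a unit ball in a central slab of width $r$. Hence, for a constant $c_1>0$,
\begin{align}
\lambda(r)\leq e^{-dr^2/8},\qquad
c_1\min(r\sqrt d,1)\leq1-\lambda(r)\leq r\sqrt d .
\label{eq:lens}
\end{align}

\subsection{Mean-field construction}

In the Mari--Kurchan model~\cite{MK}, random shifts are attached to particles, so a new particle does not see the cage of its predecessor. We attach them to regions of space instead. Take $M$ cells, each a copy of $C$ holding at most one particle, and put $V=M|C|$. For each pair of cells $i<j$, draw an independent Poisson set of links. A link is a rigid motion $g:x\mapsto Ox+A$, and the intensity is $dg/V$, where $dg=dO\,dA$ and $dO$ is the normalized Haar measure. Two occupied cells interact with weight $\prod_gw(x_i-gx_j)$. Let $Z$ be the grand-canonical partition function.

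For $m$ replicas with occupation numbers $\mu_i^p$, the average over the links is
\begin{align}
\overline{\prod_g\prod_{p=1}^m w(x_i^p-gx_j^p)^{\mu_i^p\mu_j^p}}
=\exp\left\{\frac1V\int dg
\left[\prod_{p=1}^m w(x_i^p-gx_j^p)^{\mu_i^p\mu_j^p}-1\right]\right\}.
\end{align}
The bracket is the Mayer function of two dissociating molecules. Thus, for isotropic molecules, $\overline{Z^m}$ has exactly the second-virial interaction of Ref.~\cite{IZ}, with no higher terms. We always take $M\to\infty$ before $d\to\infty$.

The replica method at $m\to1$~\cite{Monasson} weights each sample by $Z/\overline Z$. We work in this planted ensemble, where a sample and an equilibrium configuration $\sigma$ can be generated in two steps. First, $\sigma$ is drawn from the annealed law $\pi$. Under $\pi$ the particle number $N$ has weight
\begin{align}
\binom MN(z|C|)^Ne^{-\binom N2b/V},
\label{eq:pi}
\end{align}
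and the occupied cells and positions are uniform. Laplace's method gives $N/V\to\rho$, with
\begin{align}
z=\frac{\rho\,e^{\rho b}}{1-\alpha}.
\label{eq:eos}
\end{align}
Second, the links are drawn with density
\begin{align}
\Lambda(\sigma)=\prod_{i<j\ \text{occupied}}e^{b/V}\prod_gw(x_i-gx_j)
\label{eq:Lambda}
\end{align}
relative to their original law. They remain Poisson, but between occupied cells their intensity is multiplied by $w(x_i-gx_j)$. The Gibbs measure of a sample is proportional to $\Lambda\,d\pi$, and $Z/\overline Z=\int\Lambda\,d\pi$.

One consequence of Markov's inequality will be used repeatedly. If a law $P$ has density $f$ relative to $P_0$, and $f'\geq0$ has mean at most one under $P_0$, then
\begin{align}
P(f'\geq Lf)\leq1/L .
\label{eq:ref}
\end{align}

\subsection{Exact bounds on the overlap}

Let $C'\supseteq C$ be a region that holds at most one particle. We take $C'=C$ in the mean-field model, and the concentric ball of radius $2a$ for Euclidean hard spheres. Define the insertion rates
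\begin{align}
\Gamma=\int_C\zeta,\qquad\Gamma'=\int_{C'}\zeta ,
\end{align}
which vanish when $C'$ is occupied. Let $\Go$ be the total insertion rate at points outside $C'$ that interact with some point of $C'$.

We use the subscript v for the law of a vacancy, that is, of the configuration just after a deletion in $C$. Detailed balance gives, for any observable $f$,
\begin{align}
\ave{\Gamma f}=\alpha\ave f_{\rm v}.
\label{eq:db}
\end{align}
In the mean-field model all averages include the sample.

\begin{lemma}
\label{lem:dyn}
For all $t,\delta,H>0$,
\begin{align}
0\leq Q(t)-e^{-t}&\leq\delta+P_{\rm v}(\Gamma>\delta),
\label{eq:upper}\\
1-Q(t)&\leq2t\ave{1-\frac{\Gamma}{H+\Gamma'}+\frac{\Go}{H}}_{\rm v}+\frac2H .
\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
The master equation gives $\dot Q=-Q+\ave{n(0)\Gamma(t)}/\alpha$. By stationarity and Eq.~\eqref{eq:db},
\begin{align}
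0\leq\ave{n(0)\Gamma(t)}\leq\delta\alpha+\ave{\Gamma\,\mathbf 1_{\Gamma>\delta}}
=\alpha[\delta+P_{\rm v}(\Gamma>\delta)].
\end{align}
Integration gives Eq.~\eqref{eq:upper}.

For Eq.~\eqref{eq:lower}, we count a vacancy that is about to be refilled as a particle. Put
\begin{align}
G=n+\gamma,\qquad\gamma=\frac{\Gamma}{H+\Gamma'}\leq\min\left(1,\frac\Gamma H\right).
\end{align}
For a reversible process, the spectral theorem gives $\ave{[G(t)-G(0)]^2}\leq2t\mathcal E$. Here $\mathcal E=\ave{\int dy\,\zeta(y)(\Delta_yG)^2}$ is the Dirichlet form, and $\Delta_yG$ is the change caused by an insertion at $y$.

Insertions inside $C'$ contribute
\begin{align}
\Gamma(1-\gamma)^2+(\Gamma'-\Gamma)\gamma^2\leq\Gamma(1-\gamma),
\end{align}
because $(\Gamma'-\Gamma)\gamma\leq\Gamma(1-\gamma)$. An insertion outside $C'$ cannot increase $\Gamma$, so it has $(\Delta_yG)^2\leq\Gamma/H$. These insertions contribute at most $\Gamma\Go/H$. Equation~\eqref{eq:db} now gives
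\begin{align}
\mathcal E\leq\alpha\ave{1-\gamma+\Go/H}_{\rm v},\qquad\ave{\gamma^2}\leq\alpha/H .
\end{align}
Since $n=G-\gamma$ and $\gamma\geq0$, we have
$2\alpha[1-Q(t)]=\ave{[n(t)-n(0)]^2}\leq4t\mathcal E+4\ave{\gamma^2}$, which is Eq.~\eqref{eq:lower}.
\end{proof}

\subsection{Statistics of a vacancy}

To evaluate these bounds, we need three static properties.
\begin{itemize}
\item[(V1)] The activity satisfies $\log(zv_d)=\rho b+o(d)$.
\item[(V2)] The deleted particle has a uniform position $x\in C$. The obstacles that reach $C'$ form a Poisson process of intensity $\rho\,w(u-x)$, up to an error $o(1)$ in total variation.
\item[(V3)] The competing insertion rate satisfies $\ave{\Go}_{\rm v}\leq e^{o(d)}$.
\end{itemize}

In the mean-field model, (V1) and (V2) follow from Eqs.~\eqref{eq:eos} and~\eqref{eq:Lambda}. For (V3), note that the links of an empty cell keep their original law. A point of such a cell interacts with $C$ with probability at most $v_d(1+a)^d/V$. Its insertion rate after the deletion is independent of this event and has mean $ze^{-\rho b}$. Integrating over the volume $(1-\alpha)V$ of the empty cells gives $\ave{\Go}_{\rm v}\leq\nu(1+a)^d=e^{o(d)}$.

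For Euclidean hard spheres, (V1) and (V2) are the equation of state and the first-shell structure of the second-virial liquid~\cite{PUZ}. In that liquid, the mean insertion rate at distance $r$ from a deleted particle is $\rho$ times the cavity function $e^{\nu\lambda(r)}$. Points outside $C'$ have $r\geq a$, where $\nu\lambda(r)\to0$. Hence $\ave{\Go}_{\rm v}\leq2\nu(1+2a)^d$, which is (V3).

Under the Poisson law in (V2), the mean of $\zeta(y)$ is at most $ze^{-\rho b+\nu\lambda(|y-x|)}$. Since $\nu\lambda(r_0)\to0$,
\begin{align}
\E\int_{y\in C',\,|y-x|>r_0}\zeta(y)\,dy\leq e^{o(d)}(2a)^d\to0 .
\label{eq:far}
\end{align}
Refilling therefore takes place within $r_0\ll a$ of the deleted particle, and the cell size will drop out of the results.

\section{Results}
\label{sec:results}

\subsection{Hard spheres}

For hard spheres, $\Gamma=z|F\cap C|$, where $F$ is the set of points at distance at least one from every obstacle. Define
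\begin{align}
r_c=\frac1{\hphi\sqrt d},\qquad
v_c=v_d\left(\frac{r_c}{\sqrt e\,I}\right)^d .
\end{align}
The next lemma, proved in Appendix~\ref{app:cage}, supplies the typical free volume. We write $B(x,r)$ for the ball of center $x$ and radius $r$.

\begin{lemma}
\label{lem:cage}
Assume (V2), and let $R$ be a sufficiently large constant. With probability tending to one,
\begin{align}
|F\cap C|&\geq v_c\,e^{-o(d)},\label{eq:c1}\\
|F\cap B(x,Rr_c)|&\leq v_c\,e^{o(d)},\label{eq:c2}\\
|F\cap B(x,r_0)\setminus B(x,Rr_c)|&\leq v_c\,e^{-d}.\label{eq:c3}
\end{align}
\end{lemma}

\begin{theorem}
\label{thm:hs}
Consider hard spheres in the mean-field model, or in $\mathbb R^d$ under assumptions (V1)--(V3). Let $\hphi_d=\frac12\log d+\log\log d+c_*$ and fix $\epsilon>0$. As $d\to\infty$:
\begin{itemize}
\item[(a)] if $\hphi\leq\hphi_d-\epsilon$, then $Q(t)\to e^{-t}$ uniformly in $t$;
\item[(b)] if $\hphi\geq\hphi_d+\epsilon$, then $Q(t)\to1$ for every $t$.
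\end{itemize}
\end{theorem}

\begin{proof}
By (V1), $zv_c=e^{d\Psi+o(d)}$, where
\begin{align}
\Psi=\hphi-\frac12\log d-\log\hphi-\frac12-\log I .
\label{eq:Psi}
\end{align}
As a function of $\hphi$, this has slope $1-o(1)$, and it is $o(1)$ at $\hphi_d$.

In case (a), Eqs.~\eqref{eq:far}, \eqref{eq:c2} and~\eqref{eq:c3} give $\Gamma\to0$ in probability. The claim follows from Eq.~\eqref{eq:upper}.

In case (b), take $H=e^{\epsilon d/2}$. Then $\ave{\Go}_{\rm v}/H\to0$ by (V3), and $\Gamma/H\to\infty$ in probability by Eq.~\eqref{eq:c1}. By Eq.~\eqref{eq:lower}, it remains to show that $\Gamma/\Gamma'\to1$.

This ratio is one in the mean-field model. In $\mathbb R^d$, Eqs.~\eqref{eq:far}, \eqref{eq:c1} and~\eqref{eq:c3} show that all but a vanishing fraction of $\Gamma'$ comes from $F\cap B(x,Rr_c)$. Under the Poisson law, $F-x$ is independent of $x$, which is uniform in $C$. The mean fraction of $F\cap B(x,Rr_c)$ lying outside $C$ is therefore at most $1-\lambda(Rr_c/a)\leq R/(a\hphi)\to0$.
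\end{proof}

This proves Eq.~\eqref{eq:main}. The transition occurs when the activity times the typical cage volume crosses one. In the variable of Ref.~\cite{IZ}, it approaches its limit from above, with $\tphi_d-1/2\sim\log\log d/\log d$.

\subsection{Harmonic spheres at finite temperature}

We now work in the mean-field model at any $\tb\in(0,\infty]$ and at leading order. Density and temperature enter only through
\begin{align}
\theta=\tphi\,\K(\tb).
\end{align}

Divide $C$ into at most $(5a/r_1)^d$ pieces of diameter at most $r_1=1/(\sqrt d\log d)$, which is possible by the usual volume bound on coverings. A \emph{box} is the set of configurations with given occupied cells and given pieces. Fix a representative in every box. Let $\B$ be the box of the initial configuration $\sigma$, and let $\sigma_\B$ be its representative.

For another configuration $\sigma'$, call a cell \emph{matched} if it holds particles of both $\sigma'$ and $\sigma_\B$, within distance $r_0$. Let $k(\sigma')$ be the number of matched cells, and define the weights
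\begin{align}
W_k=\int_{k(\sigma')=k}\Lambda\,d\pi,\qquad
W_\B=\int_\B\Lambda\,d\pi .
\end{align}
Appendix~\ref{app:pot} proves the following bounds of Franz--Parisi type~\cite{FP}. From here on, ``with high probability'' refers to $M\to\infty$ at fixed large $d$, and $o(1)$ refers to $d\to\infty$.

\begin{lemma}
\label{lem:pot}
Let $U(q)=q-\theta q^2$. With high probability, for all $0\leq k\leq N$,
\begin{align}
\frac{\log W_k}{N\ell}\leq-U(k/N)+o(1),\qquad
\frac{\log W_\B}{N\ell}\geq-U(1)-o(1).
\end{align}
\end{lemma}

\begin{theorem}
\label{thm:soft}
Fix $\tphi>0$ and $\tb\in(0,\infty]$.
\begin{itemize}
\item[(a)] If $\theta<1/2$, then $Q(t)\to e^{-t}$ uniformly in $t$.
\item[(b)] If $\theta>1/2$, then for every $\epsilon\in(0,1)$ there is $c>0$ such that the following holds with high probability. At all times $t\leq e^{cN\ell}$, at least $(1-\epsilon)N$ of the initial positions have a particle within distance $2r_0$.
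\item[(c)] With high probability, $\log(Z/\overline Z)=N\ell\,[\max(0,\theta-1)+o(1)]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (V1) and (V2), $\log[v_d\zeta(x)]$ has mean $\rho\kappa+o(d)=[2\theta+o(1)]\ell$ and variance $\rho\int w\log^2w\leq\nu$. The Poisson generating functional gives
\begin{align}
\E\frac{\zeta(y)}{\zeta(x)}\leq\exp\left\{\rho\int du\,[w(u-y)-w(u-x)]\right\}=1 .
\label{eq:ratio}
\end{align}
By Markov's inequality, with probability tending to one, the ball $B(x,r_0)$ contributes at most
\begin{align}
d\,r_0^d\,v_d\zeta(x)=e^{[2\theta-1+o(1)]\ell}
\end{align}
to $\Gamma$. Together with Eq.~\eqref{eq:far}, this gives $\Gamma\to0$, and Eq.~\eqref{eq:upper} applies.

(b) Choose $q\in(1-\epsilon,1)$ so close to one that
\begin{align}
U(q)-U(1)=(1-q)[\theta(1+q)-1]>0,
\end{align}
and let $k=\lceil qN\rceil$. Given the sample and $\B$, the initial configuration follows the Gibbs measure conditioned on $\B$. Its law at every later time is therefore bounded by $\Lambda\,d\pi/W_\B$.

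Initially all $N$ occupied cells are matched. Their number can fall below $k$ only through a deletion from a state with exactly $k$ matched cells. The expected number of such deletions before time $t$ is at most
\begin{align}
t\,k\,\frac{W_k}{W_\B}\leq t\,N\,e^{-N\ell[U(q)-U(1)-o(1)]}.
\end{align}
Any $c<U(q)-U(1)$ gives the claim.

(c) We have $Z/\overline Z=\sum_kW_k$, and the convex function $-U$ is largest at an endpoint of $[0,1]$. This gives the upper bound. For the lower bound, use $Z/\overline Z\geq W_\B$, and also $Z/\overline Z\geq e^{-N}$, which follows from Eq.~\eqref{eq:ref} with $f'=1$.
\end{proof}

Part (c) locates the density at which the free energy leaves its liquid value, which is the ideal-glass transition. The phase diagram is thus
\begin{align}
\tphi_d=\frac1{2\K(\tb)},\qquad\tphi_K=\frac1{\K(\tb)} .
\label{eq:lines}
\end{align}
Integration by parts in Eq.~\eqref{eq:K} gives
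\begin{align}
\K=1-\frac32J+\frac{1-J}{2\tb},\qquad
J=\sqrt{\frac{\pi}{2\tb}}\;e^{1/(2\tb)}\,{\rm erfc}\frac1{\sqrt{2\tb}} .
\end{align}
For hard spheres, part (b) adds to Theorem~\ref{thm:hs} that, at any fixed $\tphi>1/2$, the arrest lasts for a time exponential in $N$.

\subsection{Comparison with the binomial ansatz}

The rescaled configurational entropy of IZ, at replica overlap $x$, can be expanded as
\begin{align}
\tilde\Sigma(x)=\sum_{n\geq1}\frac{x^n-\tphi\,b_{n+1}x^{2n}}{n(n+1)},\qquad
b_n=\int_0^\infty dt\,e^{-t}\left(1-e^{-\tb t^2/2}\right)^n .
\label{eq:binom}
\end{align}
The conventional theory has $x=1$ and $\tilde\Sigma(1)=1-\theta$. It therefore gives the correct $\tphi_K$.

The comparison with the optimized ansatz is direct. The planted mean of $\log(Z/\overline Z)$ equals $\partial_m\log\overline{Z^m}|_{m=1}-\log\overline Z$, the derivative in Monasson's formula~\cite{Monasson}. Theorem~\ref{thm:soft}(c) also holds for this mean, because $\log(Z/\overline Z)$ is at most $O(M)$ and has an exponential lower tail by Eq.~\eqref{eq:ref}. The binomial prediction for it is $-N\ell\min_x\tilde\Sigma(x)$.

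At finite $\tb$ we have $b_n\to0$, so $\tilde\Sigma'(x)\to+\infty$ as $x\to1$. Hence $\min_x\tilde\Sigma<1-\theta$, and the binomial prediction contradicts Theorem~\ref{thm:soft}(c) whenever $\theta\geq1$. At $\tb=0.2$, for instance, $\K\simeq0.0384$ and Eq.~\eqref{eq:lines} gives $\tphi_d\simeq13.0$ and $\tphi_K\simeq26.0$. The values reported in Ref.~\cite{IZ} are $19.92$ and $25.50$.

The discrepancy has a simple explanation in replica language, although the proofs do not depend on it. For a general distribution of molecular sizes, $x^n$ in Eq.~\eqref{eq:binom} is replaced by the overlap $x_n$ of $n+1$ replicas. When $0<x<1$, all molecular types have positive weight, so a saddle point should be stationary in every $x_n$. This would require $2\tphi\,b_{n+1}x^n=1$ for all $n$, which is impossible. The binomial minimum is stationary only within the binomial family. For hard spheres the minima lie at $x=0$ and $x=1$, and the difficulty does not arise.

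\section{Summary and discussion}
\label{sec:summary}

\subsection{Summary}

We reduced the insertion--deletion dynamics of high-dimensional spheres to the statics of one vacancy. This confirms the conjecture of Ref.~\cite{IZ} within mean-field theory and locates the hard-sphere arrest to within $o(d)$ in $2^d\varphi$. For harmonic spheres, $\tphi_d=\tphi_K/2$ at every temperature, and $\tphi_K$ keeps its conventional value.

\subsection{Localized excitations}

Two copies started from the same glassy configuration are the dynamical counterpart of two replicas in one state. By Theorem~\ref{thm:soft}(b), they share at least $(1-2\epsilon)N$ of the initial cages, for arbitrarily small $\epsilon$. The mismatch fraction therefore vanishes as $d\to\infty$, even at finite temperature. Physically, the free-energy cost of emptying a cage is of order $d\log d$, while its fluctuations between cages are much smaller. Either almost all cages are refilled or almost none are. Localized excitations of this kind are finite-dimensional corrections.

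\subsection{Perspectives}

Three limitations remain. First, the Euclidean result treats the liquid as an equilibrium state with second-virial structure. This assumption disregards crystals, and an unconditional theorem would first need a construction of the possibly metastable liquid. Second, we have considered equilibrium initial conditions in the planted ensemble. Aging after a quench from the empty state is a separate problem. Third, Theorem~\ref{thm:hs} takes $d\to\infty$ at fixed time. Trapping for times exponential in $N$ begins at the same leading density, but its subleading terms may differ. Locating it to order $d$ would show whether a regime of activated relaxation lies between the two.

\appendix

\section{Volume of the cage}
\label{app:cage}

We prove Lemma~\ref{lem:cage}. By (V2), we may take the obstacles to be exactly Poisson, with density $\rho$ outside $B(x,1)$. Below, $\delta_R$ denotes quantities that vanish as $R\to\infty$, uniformly for large $d$.

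\subsection{Settings}

A point at distance $sr_c$ from $x$ is free with probability $e^{-\nu[1-\lambda(sr_c)]}\leq e^{-c_1d\min(s,\hphi)}$. The mean of the volume in Eq.~\eqref{eq:c3} is therefore at most
\begin{align}
v_dr_c^d\,d\int_R^{\hphi\log d}ds\,s^{d-1}e^{-c_1d\min(s,\hphi)}\leq v_d(r_c\delta_R)^d ,
\end{align}
where we used that $\hphi$ is of order $\log d$. Markov's inequality gives Eq.~\eqref{eq:c3}.

For the other two estimates, measure positions from $x$. Write $y=r_cY$ and $u_j=|u_j|n_j$. The point $y$ is free exactly when, for every $j$,
\begin{align}
\sqrt d\,Y\cdot n_j\leq h_j+\frac{|Y|^2}{2\hphi|u_j|},\qquad
h_j=\hphi d\,\frac{|u_j|^2-1}{2|u_j|}.
\label{eq:free}
\end{align}
The $n_j$ are independent uniform unit vectors. The gaps $h_j$ form an independent Poisson process of intensity $2d|u|^{d-1}/(1+|u|^{-2})$. This intensity lies between $d$ and $2d\,e^{2h/\hphi}$, and equals $d[1+o(1)]$ on bounded intervals.

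\subsection{The perceptron}

Let $\omega_0$ be a uniform unit vector in $\mathbb R^{d+1}$. Let $\xi_1,\dots,\xi_P$ be independent standard Gaussian vectors conditioned on $\xi_\mu\cdot\omega_0\geq0$. Denote by $\Omega_\eta$ the fraction of unit vectors $\omega$ with $\xi_\mu\cdot\omega\geq-\eta$ for all $\mu$.

We use the free-entropy theorem of Barbier {\it et al.}~\cite{BKMMZ}, for a Gaussian prior and sign output. It states that, if $P/d\to\tau\sqrt{\pi/2}$, then $d^{-1}\log\Omega_0$ converges in probability to
\begin{align}
s(\tau)=\sup_{0<q<1}\left\{\frac q2+\frac12\log(1-q)
+\tau\int du\,e^{-u^2/2}\,(\Phi\log\Phi)\!\left(u\sqrt{\frac q{1-q}}\right)\right\}.
\end{align}
By monotonicity in $P$ and continuity of $s$, we may take $P$ to be Poisson with mean $\tau d\sqrt{\pi/2}$.

For large $\tau$, the supremum requires $t=\sqrt{(1-q)/q}\to0$, since the expression is otherwise of order $-\tau$. For small $t$ it equals $\frac12+\log t-\tau t[I+o(1)]+o(1)$. Consequently,
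\begin{align}
\lim_{\tau\to\infty}[s(\tau)+\log\tau]=-\frac12-\log I .
\label{eq:slim}
\end{align}

Parametrize the hemisphere around $\omega_0$ by $\omega\propto\omega_0-Y/\tau$, with $Y\perp\omega_0$. The normalized surface measure is
\begin{align}
\frac{dY}{|S^d|\,\tau^d(1+|Y|^2/\tau^2)^{(d+1)/2}},\qquad|S^d|=v_de^{o(d)}.
\label{eq:jac}
\end{align}
Write $\xi=\xi_\parallel\omega_0+\xi_\perp$. The constraint $\xi\cdot\omega\geq0$ becomes
\begin{align}
\sqrt d\,Y\cdot n\leq h,\qquad
n=\frac{\xi_\perp}{|\xi_\perp|},\qquad
h=\frac{\tau\sqrt d\,\xi_\parallel}{|\xi_\perp|}.
\end{align}
Here $n$ is uniform and independent of $h$, and $h/\tau$ is the modulus of a Student variable with $d$ degrees of freedom. These gaps therefore have intensity at most $d$, and equal to $d[e^{-h^2/2\tau^2}+o(1)]$ on bounded intervals. Let $\mathcal P$ be the polytope that they define.

A vector at angle $\vartheta$ from $\omega_0$ satisfies all constraints with probability $e^{-\tau d\vartheta/\sqrt{2\pi}}$, and the density of $\vartheta$ is at most $\sqrt d\,\vartheta^{d-1}$. For $\tau\geq R$, angles above $\arctan(R/\tau)$ thus contribute at most $(\delta_R/\tau)^d$ to the mean of $\Omega_0$. By Eq.~\eqref{eq:slim}, they are negligible for a large constant $R$ and all large $\tau$. Equation~\eqref{eq:jac} then gives, in probability,
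\begin{align}
|\mathcal P\cap B(0,R)|\geq v_d\,e^{d[s(\tau)+\log\tau]-o(d)}.
\label{eq:poly}
\end{align}

\subsection{Upper bound}

The obstacle gaps have the larger intensity, so we can realize the perceptron constraints as a subset of the pairs $(n_j,h_j)$. With probability tending to one, all $|\xi_\perp|\leq2\sqrt d$. By Eq.~\eqref{eq:free}, a free point with $|Y|\leq R$ then satisfies $\xi_\mu\cdot\omega\geq-\eta$ for all $\mu$, where $\eta=R^2/(\tau\hphi)\to0$.

Given $P$, the patterns have density $2^P\Omega_0$ relative to unconditioned Gaussian vectors. Under the latter law, $\Omega_\eta/\Phi(\eta)^P$ has mean one. Equation~\eqref{eq:ref} gives, with probability tending to one,
\begin{align}
\Omega_\eta\leq d\,[2\Phi(\eta)]^P\,\Omega_0=e^{o(d)}\Omega_0 .
\end{align}
Using Eq.~\eqref{eq:jac}, we obtain
\begin{align}
\frac1d\log\frac{|F\cap B(x,Rr_c)|}{v_dr_c^d}\leq s(\tau)+\log\tau+\frac{R^2}{2\tau^2}+o(1).
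\end{align}
Letting $\tau\to\infty$ proves Eq.~\eqref{eq:c2}.

\subsection{Lower bound}

Fix $T>0$ and $\delta\in(0,1)$. Let $\mathcal P_T$ be the set of $|Y|\leq R$ such that $\sqrt d\,Y\cdot n_j\leq h_j$ for all obstacles with $h_j\leq T$.

Divide the perceptron gaps by $1+\delta$. For large $\tau$, their intensity on $[0,T]$ then exceeds that of the obstacle gaps. We can therefore couple the two processes so that $\mathcal P_T$ contains $(1+\delta)^{-1}[\mathcal P\cap B(0,R)]$. Equations~\eqref{eq:slim} and~\eqref{eq:poly} give, with probability tending to one,
\begin{align}
r_c^d\,|\mathcal P_T|\geq v_c\,e^{-2\delta d}.
\label{eq:PT}
\end{align}

It remains to include the distant obstacles and the boundary of $C$. Soften the obstacles by setting $w'(r)=\delta e^{-\hphi d(1-|r|)}$ for $|r|<1$, and $w'=1$ otherwise. Then $\rho\int_{|r|<1}w'\leq\delta d$. Let $C^+$ be the ball concentric with $C$ of radius $a+r_0$, so that $|C^+|=|C|e^{o(d)}$.

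After averaging over $x$, the obstacles have density $f=e^\nu|F\cap C|/|C|$ relative to a homogeneous Poisson process. Under the homogeneous law,
\begin{align}
f'=\frac{e^{\nu-\delta d}}{|C^+|}\int_{C^+}dy\prod_jw'(y-u_j)
\end{align}
has mean at most one. Obstacles with $h_j\leq T$ have $w'=1$ on $\mathcal P_T$. Hence Eq.~\eqref{eq:ref} gives, with probability tending to one,
\begin{align}
|F\cap C|\geq e^{-\delta d-o(d)}\,r_c^d\int_{\mathcal P_T}dY\prod_{h_j>T}w'(r_cY-u_j).
\label{eq:soft}
\end{align}

Put $X_j=\sqrt d\,Y\cdot n_j$. Since $|y-u_j|\geq|u_j|-y\cdot n_j$ and $h_j\leq\hphi d(|u_j|-1)$,
\begin{align}
-\log w'(r_cY-u_j)\leq\left[\log(1/\delta)+X_j-h_j\right]\mathbf 1_{X_j>h_j}.
\end{align}
The distant obstacles are independent of $\mathcal P_T$, and the spherical cap bound gives $P(X_j>h)\leq e^{-h^2/2R^2}$. For each $Y$, the sum of these terms thus has mean at most $d\chi_T$, where, for $\hphi\geq2$,
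\begin{align}
\chi_T=2\left[\log\frac1\delta+\frac{R^2}T\right]\int_T^\infty dh\,e^{h-h^2/2R^2}.
\end{align}
By Markov's inequality, the average of the sum over $\mathcal P_T$ is at most $\delta d$, except with probability $\chi_T/\delta$. Jensen's inequality and Eqs.~\eqref{eq:PT} and~\eqref{eq:soft} then give $|F\cap C|\geq v_ce^{-4\delta d-o(d)}$. Taking $d\to\infty$, then $T\to\infty$, and then $\delta\to0$ proves Eq.~\eqref{eq:c1}.

\section{Bounds on the overlap potential}
\label{app:pot}

We prove Lemma~\ref{lem:pot}. Since $Nv_d/V\to\nu=2\tphi\ell$, we have
\begin{align}
\binom k2\frac\kappa V=N\ell\left[\theta(k/N)^2+o(1)\right].
\label{eq:pairs}
\end{align}

\subsection{Upper bound}

Condition on $\sigma$. For a set $S$ of occupied cells, let $\Lambda_S$ be the product in Eq.~\eqref{eq:Lambda} restricted to pairs in $S$. The Poisson sum $\log\Lambda_S(\sigma)$ has mean $\binom{|S|}2\kappa/V$. For $s>0$, its centered log-moment generating function is
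\begin{align}
\binom{|S|}2\frac1V\int w\,(w^s-1-s\log w)\leq\frac{s^2N\nu}4 ,
\end{align}
because $w^s-1-s\log w\leq\frac12s^2\log^2w$ and $w\log^2w\leq4/e^2$. It therefore exceeds its mean by $N\sqrt\nu$ with probability at most $e^{-N}$. A union bound over the $2^N$ sets gives, with high probability,
\begin{align}
\log\Lambda_S(\sigma)\leq\binom{|S|}2\frac\kappa V+o(N\ell)\qquad\text{for all }S.
\label{eq:allS}
\end{align}

Let $\sigma'$ have matched set $S$, and put $X(\sigma')=\Lambda(\sigma')/\Lambda_S(\sigma)$. This is a product of independent factors, one for each pair of cells occupied in $\sigma'$. A pair inside $S$ has mean at most one, as in Eq.~\eqref{eq:ratio}. A pair containing a cell that is empty in $\sigma$ has mean one. Every other pair has mean at most
\begin{align}
\exp\left[\frac{v_d}V\int dO\,\lambda(|\Delta_i-O\Delta_j|)\right],\qquad\Delta_i=x_i'-x_i .
\end{align}
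In this last case, one of the two displacements is longer than $r_0/2$. Thus $|\Delta_i-O\Delta_j|\geq r_0/4$ unless the two vectors make an angle below $\pi/6$, which has probability at most $e^{-3d/8}$. By Eq.~\eqref{eq:lens} the integral is $o(1)$, and so $\E X(\sigma')\leq e^{o(N\ell)}$.

Next we bound the annealed weight of having $k$ matched cells. Condition $\pi$ on $j$ given cells being occupied. The law of the number $i$ of further particles is Eq.~\eqref{eq:pi} multiplied by the decreasing factor $e^{-ijb/V}\binom{M-j}i/\binom Mi$, so its mean cannot increase. For $j\leq M/3$ and large $M$, another given cell is therefore occupied with probability at most $2\alpha$. Positions are uniform, so
\begin{align}
\pi\{k(\sigma')=k\}\leq\binom Nk\left[2\alpha\left(\frac{r_0}a\right)^d\right]^k
\leq2^N(2\nu r_0^d)^k=e^{-k\ell+o(N\ell)}.
\end{align}
Markov's inequality, at the cost of a factor $e^N$, gives $\int_{k(\sigma')=k}X\,d\pi\leq e^{-k\ell+o(N\ell)}$ for all $k$ at once. Combining this with Eqs.~\eqref{eq:pairs} and~\eqref{eq:allS} proves the bound on $W_k$.

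\subsection{Lower bound}

For $N/M\to\alpha$, the number of boxes with $N$ particles is at most
\begin{align}
\mathcal N=\binom MN\left(\frac{5a}{r_1}\right)^{dN}=e^{N\ell[1+o(1)]}.
\end{align}
Those of weight below $e^{-N}/\mathcal N$ have total weight at most $e^{-N}$. Since $\sigma$ has law $\pi$, with high probability
\begin{align}
\pi(\B)\geq e^{-N\ell[1+o(1)]}.
\label{eq:piB}
\end{align}

Given $\B$, the links have density $f=W_\B/\pi(\B)$ relative to their original law. Let $f'$ be Eq.~\eqref{eq:Lambda} evaluated at $\sigma_\B$, with $w$ replaced by $w_\delta=\max(w,\delta)$ and $b$ by $\int(1-w_\delta)$, where $\delta=1/\log d$. This is again a probability density. Equation~\eqref{eq:ref} gives $f\geq e^{-N}f'$ with high probability.

Given $\sigma$, the contribution of one pair to $\log f'$ has mean
\begin{align}
\frac1V\int dO\int du\left[1-w_\delta(u)+w(u+\Delta)\log w_\delta(u)\right],
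\label{eq:meanref}
\end{align}
where $\Delta$ depends on $O$ and $|\Delta|\leq2r_1$. The function $1-w$ is a mixture, of total weight at most one, of indicators of balls of radius at most one. Equation~\eqref{eq:lens} therefore gives
\begin{align}
\int du\,|w(u+\Delta)-w(u)|\leq2v_d|\Delta|\sqrt d\leq\frac{4v_d}{\log d}.
\end{align}
Hence the mean in Eq.~\eqref{eq:meanref} is at least
\begin{align}
\frac1V\left[\kappa-\delta v_d-\frac{4v_d\log(1/\delta)}{\log d}\right]=\frac{\kappa-o(v_d)}V .
\end{align}
At fixed $d$, the variance of $\log f'$ is $O(N)$. By Chebyshev's inequality and Eq.~\eqref{eq:pairs}, $\log f'\geq N\ell[\theta-o(1)]$ with high probability. Together with Eq.~\eqref{eq:piB}, this gives $\log W_\B\geq N\ell[\theta-1-o(1)]$ and completes the proof.

\begin{thebibliography}{99}

\bibitem{NBC} A. Ninarello, L. Berthier, and D. Coslovich, Phys. Rev. X {\bf 7}, 021039 (2017).

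\bibitem{PZ} G. Parisi and F. Zamponi, Rev. Mod. Phys. {\bf 82}, 789 (2010).

\bibitem{PUZ} G. Parisi, P. Urbani, and F. Zamponi, {\it Theory of Simple Glasses} (Cambridge University Press, 2020).

\bibitem{MKZ} T. Maimbourg, J. Kurchan, and F. Zamponi, Phys. Rev. Lett. {\bf 116}, 015902 (2016).

\bibitem{IZ} H. Ikeda and F. Zamponi, High-dimensional theory of the glass transition revisited: hopping and local defects, arXiv:2607.26793.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen, and J. Sahasrabudhe, A new lower bound for sphere packing, arXiv:2312.10026.

\bibitem{KKO} Y. Kondratiev, T. Kuna, and N. Ohlerich, Electron. J. Probab. {\bf 18} (2013).

\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps, arXiv:2606.28009.

\bibitem{MK} R. Mari and J. Kurchan, J. Chem. Phys. {\bf 135}, 124504 (2011).

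\bibitem{MKK} R. Mari, F. Krzakala, and J. Kurchan, Phys. Rev. Lett. {\bf 103}, 025701 (2009).

\bibitem{MPTZ} M. M\'ezard, G. Parisi, M. Tarzia, and F. Zamponi, J. Stat. Mech. P03002 (2011).

\bibitem{KZ} F. Krzakala and L. Zdeborov\'a, Phys. Rev. Lett. {\bf 102}, 238701 (2009).

\bibitem{CJPZ} P. Charbonneau, Y. Jin, G. Parisi, and F. Zamponi, Proc. Natl. Acad. Sci. USA {\bf 111}, 15025 (2014).

\bibitem{RLG} G. Biroli, P. Charbonneau, E. I. Corwin, Y. Hu, H. Ikeda, G. Szamel, and F. Zamponi, Phys. Rev. E {\bf 103}, L030104 (2021).

\bibitem{BCF} G. Bonnet, P. Charbonneau, and G. Folena, Glass-like caging with random planes, arXiv:2308.01806.

\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborov\'a, Proc. Natl. Acad. Sci. USA {\bf 116}, 5451 (2019); Sec.~2.1 and Theorem~1 of arXiv:1708.03395.

\bibitem{CE} A. Coja-Oghlan and C. Efthymiou, Random Struct. Algorithms {\bf 47}, 436 (2015).

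\bibitem{BWZ} G. Ben Arous, A. S. Wein, and I. Zadik, Free energy wells and overlap gap property in sparse PCA, arXiv:2006.10689.

\bibitem{BMR} J. Barbier, N. Macris, and C. Rush, All-or-nothing statistical and computational phase transitions in sparse spiked matrix estimation, arXiv:2006.07971.

\bibitem{Monasson} R. Monasson, Phys. Rev. Lett. {\bf 75}, 2847 (1995).

\bibitem{FP} S. Franz and G. Parisi, J. Phys. I (France) {\bf 5}, 1401 (1995).

\end{thebibliography}

\end{document}
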